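\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\c}{\vec c}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\x}{\vec x}
\newcommand{\y}{\vec y}
\newcommand{\s}{\vec s}
\newcommand{\w}{\vec\omega}
\newcommand{\vb}{\vec b}
\newcommand{\vell}{\vec\ell}
\newcommand{\vdelta}{\vec\delta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
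\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\ACM}{\mathsf{ACM}}

\begin{document}

\title[ACM bundles of small rank on GL projective spaces]{ACM bundles of small rank on Geigle-Lenzing projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be the $d$-dimensional Geigle-Lenzing projective space of a Brieskorn-Pham singularity in $d+2$ variables. For $d\ge2$ and arbitrary weights we classify the arithmetically Cohen-Macaulay (ACM) bundles on $\X$ of rank less than $2^{d+1}$. The indecomposable ones, other than line bundles, come from monomial ideals with at most $d+3$ generators, and their ranks have the form $2^{d+1}-2^j$. Those of the least rank $2^d$ are exactly the $d$-extension bundles. For $d=2$ this proves a conjecture of Chen-Ruan-Weng.

We also count the orbits of the Picard group on all these bundles. For an arbitrary number $n\ge d+2$ of weights we show that $2^d$ is still the least rank of a nonsplit ACM bundle, and that the indecomposable ones of this rank form finitely many orbits if and only if $n=d+2$.
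\end{abstract}

\maketitle

\section{Introduction}

Graded Cohen-Macaulay modules link singularity theory with the theory of vector bundles. For the triangle singularities $X_1^{p_1}+X_2^{p_2}+X_3^{p_3}$ they are the vector bundles on a weighted projective line. Kussin, Lenzing and Meltzer based their study of this case on the fact that every indecomposable bundle of rank two is an extension bundle \cite[Theorem 4.2]{KLM}. In higher dimension the curve is replaced by a Geigle-Lenzing (GL) projective space in the sense of Herschend, Iyama, Minamoto and Oppermann \cite{HIMO}, and the vector bundles by the arithmetically Cohen-Macaulay (ACM) bundles.

Let $k$ be an algebraically closed field of any characteristic, let $d\ge1$ and $n=d+2$, and fix weights $p_1,\dots,p_n\ge2$. The \emph{Brieskorn-Pham} (\emph{BP}) \emph{singularity}
$$R=k[X_1,\dots,X_n]/(X_1^{p_1}+\dots+X_n^{p_n})$$
is graded by $\L=\langle\x_1,\dots,\x_n,\c\mid p_i\x_i=\c\,\rangle$, with $\deg X_i=\x_i$. Its GL projective space $\X$ has dimension $d$ and Picard group $\L$, and sheafification is an equivalence $\pi:\CM^{\L}R\to\ACM\X$. We write $\rho(V)$ for the Cohen-Macaulay module without free summands that represents a module $V$ in the singularity category. For $\vell=\sum\ell_i\x_i$ with $0<\ell_i<p_i$, put
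$$U^{\vell}:=\rho\bigl(R/(X_1^{\ell_1},\dots,X_n^{\ell_n})\bigr).$$

For $d=2$, Chen, Ruan and Weng \cite{CRW} introduced the $2$-extension bundles, which have rank four. Their correspondence theorem identifies these bundles with the twists of the $\pi(U^{\vell})$. They built a tilting object from them and counted their $\L$-orbits, and Weng \cite{W} extended the tilting theorem to all $n$. They conjectured that the correspondence reaches \emph{every} indecomposable ACM bundle of rank four, and that ranks two and three do not occur \cite[Conjecture 5.3]{CRW}. They proved this when one weight equals $2$ \cite[Theorem 5.4]{CRW}.

We prove the conjecture for all weights and in all dimensions, and we extend the correspondence to all ranks below twice the minimum. One more family of modules is needed. For $\vb=\sum b_i\x_i\neq0$ with $0\le b_i<\ell_i$, put
$$U^{\vell,\vb}:=\rho\bigl(R/(X_1^{\ell_1},\dots,X_n^{\ell_n},\,X_1^{b_1}\cdots X_n^{b_n})\bigr).$$
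We say that $U^{\vell,\vb}$ has \emph{type} $I=\{i\mid b_i>0\}$ and that $U^{\vell}$ has type $\emptyset$. If $|I|=1$, then $U^{\vell,\vb}$ is again of the form $U^{\vell'}$. The $d$-extension bundles are defined in Section \ref{sec:ext}; for $d=1,2$ they are those of \cite{KLM,CRW}.

\begin{theorem}[Section \ref{sec:corr}]\label{A}
Let $n=d+2$, and let $E\ne0$ be an ACM bundle on $\X$ with no line bundle as a direct summand.
\begin{itemize}
\item[(a)] For $d\ge1$ the following are equivalent: $\rk E=2^d$; $E$ is a $d$-extension bundle; $E$ is a twist of some $\pi(U^{\vell})$. If they fail, then $\rk E\ge3\cdot2^{d-1}$.
\item[(b)] For $d\ge2$ we have $\rk E<2^{d+1}$ if and only if $E$ is a twist of a bundle in the following table.
$$\begin{array}{l|l|l}
\text{bundle}&\text{type}&\text{rank}\\ \hline
\pi(U^{\vell})&I=\emptyset&2^d\\
\pi(U^{\vell,\vb})&2\le|I|\le n-1&2^{d+1}-2^{d+1-|I|}\\
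\pi(U^{\vell,\vb}[d+1])&|I|=n&2^{d+1}-1
\end{array}$$
All these bundles are exceptional in the stable category $\underline{\ACM}\,\X$.
\end{itemize}
\end{theorem}

For $d=2$ this gives the conjecture, excludes rank five, and lists the bundles of ranks six and seven. Every rank other than $2,3,5$ occurs for suitable weight quadruples. Neither the bound $2^{d+1}$ nor the hypothesis $d\ge2$ can be relaxed in (b), since infinite families then appear (Remark \ref{sharp}).

Next we remove the repetitions from the table. For $|I|\ne1$, let $\VV_I$ be the set of isomorphism classes of twists and suspensions of bundles of type $I$.

\begin{theorem}[Section \ref{sec:orbits}]\label{B}
Let $n=d+2\ge3$. The sets $\VV_I$ are pairwise disjoint, and
$$|\VV_I/\L|=\beta_I\Bigl(\prod_{i\notin I}\Bigl\lfloor\frac{p_i}2\Bigr\rfloor+\prod_{i\notin I}\Bigl\lfloor\frac{p_i-1}2\Bigr\rfloor\Bigr),$$
where $\beta_I=\prod_{i\in I}\binom{p_i-1}2$ if $|I|\ne2$, and $\beta_I=\bigl\lceil\frac13\prod_{i\in I}\binom{p_i-1}2\bigr\rceil$ if $|I|=2$.
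\end{theorem}

The case $I=\emptyset$ was known for $n=3$ \cite{DR} and $n=4$ \cite[Theorem 1.3]{CRW}. Our last result describes what happens when there are more weights.

\begin{theorem}[Section \ref{sec:more}]\label{C}
Let $\X$ be any GL projective space of dimension $d\ge1$ with $n\ge d+2$ weights $p_i\ge2$. The least rank of an ACM bundle on $\X$ that is not a sum of line bundles is $2^d$. The indecomposable ACM bundles of rank $2^d$ form finitely many $\L$-orbits if and only if $n=d+2$.
\end{theorem}

Our method is to restrict a module to $X_n=0$, where it breaks into $p_n$ pieces, and to count the nonzero pieces. Describing a module by the chain of maps given by $X_n$ is a known device. It underlies the matrix factorizations with several factors in \cite{T} and the recollements in \cite{C,LO,W}, and Lemma \ref{filtration} is an explicit form of such a decomposition. The count has a combinatorial precedent in Potapov's determination of the sizes of small Latin bitrades \cite{P}. The gap in Theorem \ref{A}(a) resembles the bound $2^n+2^{n-1}$ for total Betti numbers studied in \cite{CEM}.

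Section \ref{sec:pre} fixes notation and states the results we quote. Section \ref{sec:slices} introduces the pieces, which we call slices. In Section \ref{sec:ext} we construct the $d$-extension bundles and compute cones of morphisms between them. Theorem \ref{A} is proved in Section \ref{sec:corr}, and Theorems \ref{B} and \ref{C} in Section \ref{sec:action}.

\section{Preliminaries}\label{sec:pre}

This section collects the background we need, most of which is in \cite{HIMO}.

\subsection{Geigle-Lenzing projective spaces}
Let $d,n\ge0$ and $C=k[T_0,\dots,T_d]$. Fix weights $p_i\ge2$ and linear forms $h_1,\dots,h_n\in C$ such that any $d+1$ or fewer of them are linearly independent. The \emph{GL ring} with parameters $(d,n)$ is
$$R=C[X_1,\dots,X_n]/(X_i^{p_i}-h_i\mid1\le i\le n).$$
It is $\L$-graded with $\deg T_j=\c$, and $\L/\Z\c=\prod_i\Z/p_i$. It is Gorenstein of Krull dimension $d+1$, with canonical module $R(\w)$, where $\w=(n-d-1)\c-\sum\x_i$.

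Modules are finitely generated and $\L$-graded. A module $M$ is (maximal) Cohen-Macaulay, or CM, if and only if it is free over $C$. Since $X_i^{p_i}=h_i\ne0$, the $C$-modules $\bigoplus_mM_{\x+m\c}$ have the same rank for all $\x\in\L$. We denote it by $\rk M$, and we write $\mu(M)$ for the minimal number of generators of $M$. For $d\ge1$, the equivalence $\pi:\CM^{\L}R\to\ACM\X$ preserves ranks and takes $R(\x)$ to the line bundle $\OO(\x)$. We may therefore work with modules throughout.

We call a module \emph{reduced} if it is CM and has no nonzero free summand. The stable category $\underline{\CM}^{\L}R$ is equivalent to the graded singularity category \cite{Bu}. Each of its objects has a unique reduced representative up to isomorphism, and $\rk$ and $\mu$ of an object refer to this representative. In the stable category we put $\Hom^*(M,N)=\bigoplus_m\Hom(M,N[m])$, and we call $M$ \emph{exceptional} if $\Hom^*(M,M)=k$.

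\subsection{Brieskorn-Pham singularities}
If $n=d+2$, rescaling the $X_i$ gives $R=S/(f)$ with $S=k[X_1,\dots,X_n]$ and $f=\sum X_i^{p_i}$. For inductions we also allow $n=1$, where the rank is not used. Put $\mm=(X_1,\dots,X_n)\subset S$. We quote four facts.
\begin{itemize}
\item[(F1)] \cite{E} Taking the cokernel of the first map identifies the homotopy category of graded matrix factorizations $P_1\to P_0\to P_1(\c)$ of $f$ with $\underline{\CM}^{\L}R$. Reduced modules correspond to \emph{minimal} factorizations, whose entries lie in $\mm$. We have $[2]\simeq(\c)$.
\item[(F2)] \cite[Chapter 4]{HIMO} If the variables are divided into two groups, the tensor product over $k$ of modules over the two smaller BP singularities induces a bifunctor on singularity categories. It is naturally isomorphic to the tensor product of matrix factorizations.
\item[(F3)] For $n=1$, the stable category is the bounded derived category of a quiver of type $\mathbb{A}_{p_1-1}$. Its indecomposable objects are the twists of $k[X_1]/(X_1^\ell)$ with $0<\ell<p_1$, and any two of them satisfy $\dim\Hom^*(K,K')\le1$.
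\item[(F4)] \cite{Sh} If $f\in\mm\cdot\operatorname{ann}_SV$, then the Poincar\'e series of $V$ over $R$ is its Poincar\'e series over $S$ divided by $1-z^2$.
\end{itemize}

The space $\Hom^*$ is the part with degrees in $\Z\c$ of the cohomology of the $\Z/2$-graded Hom complex of two factorizations. Since $\L/\Z\c=\prod\Z/p_i$, the K\"unneth formula gives, in the situation of (F2),
\begin{equation}\label{kunneth}
\Hom^*(M\otimes N,M'\otimes N')\simeq\Hom^*(M,M')\otimes\Hom^*(N,N').
\end{equation}

Let $n\ge2$, and let $R'=R/(X_n)$, a BP singularity in $n-1$ variables. For $0<e<p_n$, the exact functor
$$\Psi_e(V):=V\otimes_kk[X_n]/(X_n^e)$$
induces a triangle functor from the stable category of $R'$ to that of $R$. The module $V\otimes_kk[X_n]/(X_n^{p_n})=R\otimes_{k[X_1,\dots,X_{n-1}]}V$ has finite projective dimension. It has the submodule $\Psi_{p_n-e}(V)(-e\x_n)$ with quotient $\Psi_e(V)$. Hence, in the stable category,
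\begin{equation}\label{flip}
\Psi_e(V)\simeq\Psi_{p_n-e}(V)(-e\x_n)[1].
\end{equation}
Here and in the next section, any variable can play the role of $X_n$.

\section{Slices of Cohen-Macaulay modules}\label{sec:slices}

In this section we compare a CM module with its restriction to $X_n=0$. We assume that $R$ is a GL ring with $d,n\ge1$, or a BP singularity with $n\ge2$.

\subsection{Slices and the least rank}
Write $X=X_n$ and $p=p_n$, and let $\L'\subset\L$ be generated by $\c,\x_1,\dots,\x_{n-1}$. The subring $R^\circ=\bigoplus_{\y\in\L'}R_{\y}$ is a GL ring with parameters $(d,n-1)$, and $R=\bigoplus_{a=0}^{p-1}R^\circ X^a$. If $d\ge1$, then $R'=R/(X)=R^\circ/(h_n)$ is a GL ring with parameters $(d-1,n-1)$.

For a CM module $M$ and $a\in\Z$, put
$$M^a:=\bigoplus_{\y\in\L'}M_{\y+a\x_n},\qquad N^a:=M^a/XM^{a-1}.$$
Each $M^a$ is an $\L'$-graded CM $R^\circ$-module of the same rank as $M$. The maps $X:M^{a-1}\to M^a$ are injective, and $M^{a+p}=M^a(\c)$. We call the $R'$-modules $N^1,\dots,N^p$ the \emph{slices} of $M$, and we let $\nu(M)$ be the number of nonzero slices. Replacing $M$ by $M(\x_n)$ permutes the slices cyclically, up to twist.

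\begin{lemma}\label{slices}
If $M$ is reduced, so are its slices. We have $\mu(M)=\sum_{a=1}^p\mu(N^a)$ and, for $d\ge1$, also $\rk M=\sum_{a=1}^p\rk N^a$.
\end{lemma}

\begin{proof}
The direct sum of the slices is the CM $R'$-module $M/XM$. So the slices are CM, and the formula for $\mu$ holds. A nonzero free summand of a slice would give a surjection $M\to(R/XR)(\y)$. Since $\Ext^1_R(M,R)=0$, this lifts to a map $M\to R(\y)$, which is onto by Nakayama's lemma. This is impossible for reduced $M$.

Finally, $M^p/X^pM^0=M^p/h_nM^p$ has rank $\rk M$ over $R'$, because $M^p$ is free over $C$. The submodules $X^{p-a}M^a/X^pM^0$ filter it with factors $N^1,\dots,N^p$.
\end{proof}

\begin{proposition}\label{bound}
Over any GL ring with parameters $(d,n)$, a nonzero reduced module $M$ has rank at least $2^d$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ there is no such module, and for $d=0$ the claim is trivial. Let $d,n\ge1$. If $\nu(M)\ge2$, then $\rk M\ge2\cdot2^{d-1}$ by Lemma \ref{slices} and the induction hypothesis for $R'$. Otherwise, after a twist, $N^1=\dots=N^{p-1}=0$. Then $M^a=X^aM^0$ for $0\le a<p$, that is, $M\simeq R\otimes_{R^\circ}M^0$. So $M^0$ is a nonzero reduced $R^\circ$-module, and the induction hypothesis for $R^\circ$ applies.
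\end{proof}

\subsection{The hypersurface case}
Now let $R$ be a BP singularity with $n\ge2$. Then $R^\circ$ is a polynomial ring, so every $M^a$ is free over $R^\circ$. This allows us to discard one slice.

\begin{lemma}\label{filtration}
In the singularity category, a CM module $M$ is isomorphic to a module having a filtration with factors $\Psi_{p-a}(N^a)(-a\x_n)$, $1\le a\le p-1$.
\end{lemma}

\begin{proof}
For $0\le a<p$, the submodule of $M$ generated by $M^0,\dots,M^a$ is
$$F_a=M^0\oplus\dots\oplus M^a\oplus XM^a\oplus\dots\oplus X^{p-1-a}M^a.$$
We have $F_{p-1}=M$, and $F_0\simeq R\otimes_{R^\circ}M^0$ is free. For $a\ge1$,
$$F_a/F_{a-1}=\bigoplus_{j=0}^{p-1-a}X^jM^a/X^{j+1}M^{a-1}.$$
Every summand is a copy of $N^a$. Multiplication by $X$ identifies each summand with the next one and kills the last one. So this quotient is $\Psi_{p-a}(N^a)(-a\x_n)$, and $M/F_0$ is the required module.
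\end{proof}

\begin{proposition}\label{few}
Let $M\ne0$ be reduced. Then $\nu(M)\ge2$, and the following hold in the stable category, for suitable $e,e'$ and $\y,\y'\in\L$.
\begin{itemize}
\item[(a)] If $\nu(M)=2$ and $N$ is a nonzero slice, then $M\simeq\Psi_e(N)(\y)$. Moreover $\rk M=\mu(N)$ and $\mu(M)=2\mu(N)$.
\item[(b)] If $\nu(M)=3$, then any two nonzero slices can be ordered as $N,N'$ so that there is a triangle $\Psi_e(N)(\y)\to M\to\Psi_{e'}(N')(\y')\to$.
\end{itemize}
\end{proposition}

\begin{proof}
After a twist, any prescribed slice is $N^p$, the one omitted in Lemma \ref{filtration}. So $\nu(M)\le1$ would make $M$ zero in the stable category. The isomorphism in (a) and the triangle in (b) follow in the same way.

Suppose that only $N^a$ and $N^p$ are nonzero. The filtration in the proof of Lemma \ref{slices} becomes an exact sequence
$$0\to N^a\to M^p/h_nM^p\to N^p\to0,$$
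whose middle term is free over $R'$ on $\rk M$ generators. It is a minimal cover of $N^p$, since $N^a$ has no nonzero free summand. Thus $\mu(N^p)=\rk M$. A twist exchanges the roles of the two slices, so $\mu(N^a)=\rk M$ as well. Lemma \ref{slices} now gives $\mu(M)$.
\end{proof}

\section{$d$-extension bundles and their cones}\label{sec:ext}

In this section $R$ is a BP singularity and $d=n-2$. We study the modules in the table of Theorem \ref{A}.

\subsection{$d$-extension bundles}
Let $\KK$ be the class of all twists of the modules $U^{\vell}$; we use the same letter for every number of variables. By (F2), the minimal factorization of $U^{\vell}$ is the tensor product of the factorizations $(X_i^{\ell_i},X_i^{p_i-\ell_i})$. It has a basis $e_J$ indexed by the subsets $J\subset\{1,\dots,n\}$. The vector $e_J$ has the parity of $|J|$, and its degree is $\sum_{i\in J}\ell_i\x_i$ modulo $\Z\c$.

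\begin{lemma}\label{koszul}
The class $\KK$ is preserved by $[\pm1]$ and by the functors $\Psi_e$. Each $U\in\KK$ is exceptional and has $\mu(U)=2^{n-1}$. If $n\ge2$, then $\rk U=2^d$.
\end{lemma}

\begin{proof}
The claim on $\Psi_e$ is clear, and the claim on $[\pm1]$ follows from (F3) and \eqref{flip}. Exceptionality follows from (F3) and \eqref{kunneth}, and $\mu(U)$ is the number of even subsets $J$. Finally $\rk U+\rk\Omega U=\mu(U)=2^{d+1}$, and both terms are at least $2^d$ by Proposition \ref{bound}.
\end{proof}

Let $d\ge1$, $\s=\sum\x_i$ and $\vdelta=\sum(p_i-2)\x_i$. Take $\x=\sum\lambda_i\x_i$ with $0\le\lambda_i\le p_i-2$, and put $V=\bigl(R/(X_i^{\lambda_i+1}\mid1\le i\le n)\bigr)(\x)$. Let $G_\bullet$ be its minimal free resolution and $W=\Omega^dV$. The socle of $V$ is one-dimensional and lies in degree $0$. By local duality, the module
$$\Ext^1_R(W,R(\w))=\Ext_R^{d+1}(V,R(\w))\simeq\Hom_k(V,k)$$
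is generated by an element of degree $0$, unique up to a scalar. Let
\begin{equation}\label{approx}
0\to R(\w)\to M\to W\to0
\end{equation}
be the corresponding extension, and set $E\langle\x\rangle:=\pi(M)$. As $\pi(V)=0$, there is an exact sequence
$$0\to\OO(\w)\to E\langle\x\rangle\to\pi(G_{d-1})\to\dots\to\pi(G_0)=\OO(\x)\to0.$$
We call the twists of the $E\langle\x\rangle$ the \emph{$d$-extension bundles}.

\begin{proposition}\label{dext}
We have $E\langle\x\rangle\simeq\pi\bigl(U^{\x+\s}(\x)[-d]\bigr)$. Hence the $d$-extension bundles are exactly the bundles $\pi(U)$ with $U\in\KK$.
\end{proposition}

\begin{proof}
We have $\Ext_R^j(W,R)=0$ for $j\ge2$, and the connecting map $R\to\Ext^1_R(W,R(\w))$ of \eqref{approx} is onto. So $\Ext_R^j(M,R)=0$ for $j\ge1$, and $M$ is CM. In the singularity category $M\simeq W\simeq V[-d]$. Thus $M$ is the direct sum of $U^{\x+\s}(\x)[-d]$ and a free module.

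By (F4), the Poincar\'e series of $V$ is $(1+z)^n/(1-z^2)$. So $\rk W=\sum_{j<d}(-1)^{d-1-j}\rk G_j$ is the coefficient of $z^{d-1}$ in $(1+z)^d/(1-z)$, which is $2^d-1$. Hence $\rk M=2^d$. By Lemma \ref{koszul} the free summand is zero, and the same lemma gives the last claim.
\end{proof}

In particular $E\langle\x\rangle$ is ACM and indecomposable. For $d=1$ it is therefore the extension bundle of \cite{KLM}. For $d=2$ it is the $2$-extension bundle of \cite{CRW}, which is the only ACM bundle fitting into the four-term sequence above \cite[Proposition 3.6]{CRW}.

\subsection{Cones of morphisms}
Let $n\ge2$, and let $g=(g_0,g_1):A\to B$ be a morphism between the minimal factorizations of two objects of $\KK$. Its reduction $\bar g$ modulo $\mm$ depends only on its homotopy class. The cokernel of the mapping cone is an extension of $A[1]$ by $B$, so it has rank $2^{d+1}$.

Modulo $\mm$, the only nonzero blocks in the two matrices of the mapping cone are $\bar g_0$ and $\bar g_1$. Hence the mapping cone is the direct sum of a minimal factorization, $\rk\bar g_0$ trivial factorizations $(1,f)$, and $\rk\bar g_1$ trivial factorizations $(f,1)$. The cokernel of $(1,f)$ is zero and that of $(f,1)$ is free of rank one. So the reduced representative of the cone satisfies
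\begin{equation}\label{conerank}
\rk\cone(g)=2^{d+1}-\rk\bar g_1.
\end{equation}

\begin{proposition}\label{cones}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Each $U^{\vell,\vb}$ is exceptional. If it has type $I$, then
$$\rk U^{\vell,\vb}[m]=2^{d+1}-\#\{J\mid I\subset J\subset\{1,\dots,n\},\ |J|+m\text{ odd}\}.$$
\item[(b)] Let $M\ne0$ be the cone of a morphism between objects of $\KK$. If $\rk M<2^{d+1}$, then $M\simeq U^{\vell,\vb}(\y)[m]$ for some $\vell,\vb,\y,m$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Consider the injective maps
$$\gamma_i=X_i^{b_i}:\ A_i=\bigl(k[X_i]/(X_i^{\ell_i-b_i})\bigr)(-b_i\x_i)\longrightarrow B_i=k[X_i]/(X_i^{\ell_i}).$$
By (F2), $U^{\vell,\vb}$ is the cone of $g=\bigotimes\gamma_i:A\to B$, where $A=\bigotimes A_i$ and $B=\bigotimes B_i$. On factorizations, $\gamma_i$ is $X_i^{b_i}$ on the even basis vector and $1$ on the odd one. Hence
\begin{equation}\label{gbar}
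\bar g(e_J)=e_J\ \text{ if }J\supset I,\qquad\bar g(e_J)=0\ \text{ otherwise}.
\end{equation}
Suspension exchanges $g_0$ and $g_1$, so \eqref{conerank} gives the rank.

Since $\bar g\ne0$, (F3) and \eqref{kunneth} give $\Hom^*(A,B)=kg$. Choose $i\in I$. The cone of $\gamma_i$ is $k[X_i]/(X_i^{b_i})$, and the projection of $B_i$ onto it is stably nonzero, as its reduction is nonzero. By (F3), $\Hom^*(B_i,-)$ turns this projection into an isomorphism. Therefore $\Hom^*(B_i,A_i)=0$, and $\Hom^*(B,A)=0$ by \eqref{kunneth}. The triangle $A\to B\to U^{\vell,\vb}\to$ now gives $\Hom^*(A,U^{\vell,\vb})=0$ and $\Hom^*(B,U^{\vell,\vb})=k$. Using it once more, we see that $U^{\vell,\vb}$ is exceptional.

(b) Let $M$ be the cone of $g:A\to B$. By \eqref{conerank}, $\bar g\ne0$. Write $A=\bigotimes A_i$ and $B=\bigotimes B_i$ with indecomposable factors in one variable. By (F3) and \eqref{kunneth}, $g$ is a tensor product of morphisms $\gamma_i:A_i\to B_i[m_i]$ with $\sum m_i=0$. Replacing $B_i$ by $B_i[m_i]$, we may take all $m_i=0$.

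Since $\bar g\ne0$, each $\gamma_i$ has an invertible component. Suspending one $\gamma_i$ suspends $g$, so we may assume that the odd component of every $\gamma_i$ is invertible. After twisting and rescaling bases, $B_i=k[X_i]/(X_i^{\ell_i})$ and this component is $1$. The even component is then $X_i^{b_i}$ for some $0\le b_i<\ell_i$, and $\gamma_i$ is the map considered in (a). Finally $\vb\ne0$, because $M\ne0$.
\end{proof}

\section{The correspondence for ACM bundles of small rank}\label{sec:corr}

In this section we prove Theorem \ref{A} and show that its range is optimal.

\subsection{The correspondence theorem}
Proposition \ref{few}(a) turns a rank into a number of generators. We therefore begin with the corresponding statement for $\mu$.

\begin{proposition}\label{size}
Let $R$ be a BP singularity in $n\ge1$ variables, and let $M\notin\KK$ be a nonzero reduced module. Then $\mu(M)\ge3\cdot2^{n-2}$. If $\mu(M)<2^n$, then $M$ is the cone of a morphism between objects of $\KK$.
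\end{proposition}

\begin{proof}
For $n=1$ the module $M$ is decomposable, so $\mu(M)\ge2$ and both claims hold. Let $n\ge2$. By induction and Lemma \ref{koszul}, a nonzero slice $N$ has $\mu(N)=2^{n-2}$ if $N\in\KK$, and $\mu(N)\ge3\cdot2^{n-3}$ otherwise. We apply Proposition \ref{few}.

\emph{Case $1$}: $\nu(M)=2$. Then $M\simeq\Psi_e(N)(\y)$ and $\mu(M)=2\mu(N)$. The functor $\Psi_e$ preserves $\KK$ and cones. So $N\notin\KK$, and both claims pass from $N$ to $M$.

\emph{Case $2$}: $\nu(M)\ge3$. Lemma \ref{slices} gives $\mu(M)\ge3\cdot2^{n-2}$. Suppose $\mu(M)<2^n$. Then $\nu(M)=3$. At least two slices lie in $\KK$, since otherwise
$$\mu(M)\ge2^{n-2}+2\cdot3\cdot2^{n-3}=2^n.$$
Rotating the triangle of Proposition \ref{few}(b) for these two slices exhibits $M$ as a cone of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $E=\pi(M)$ with $M$ reduced. If $M\in\KK$, then $E$ is a $d$-extension bundle of rank $2^d$ and is stably exceptional, by Lemma \ref{koszul} and Proposition \ref{dext}. Assume that $M\notin\KK$, so that $E$ is not a $d$-extension bundle.

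(a) If $\nu(M)=2$, then $M\simeq\Psi_e(N)(\y)$ for a reduced module $N\notin\KK$ in $d+1$ variables. Propositions \ref{few} and \ref{size} give $\rk M=\mu(N)\ge3\cdot2^{d-1}$. If $\nu(M)\ge3$, the same bound follows from Lemma \ref{slices} and Proposition \ref{bound}.

(b) Let $d\ge2$ and $\rk M<2^{d+1}$. We claim that $M$ is the cone of a morphism between objects of $\KK$. If $\nu(M)=2$, then $\mu(N)<2^{d+1}$, and the claim follows by applying $\Psi_e$ to the cone given by Proposition \ref{size}. Otherwise $\nu(M)=3$, since each nonzero slice has rank at least $2^{d-1}$. Part (a) applies to the slices, because $d-1\ge1$. So at least two of them lie in $\KK$, since otherwise
$$\rk M\ge2^{d-1}+2\cdot3\cdot2^{d-2}=2^{d+1}.$$
Proposition \ref{few}(b) then proves the claim.

By Proposition \ref{cones}(b), $M\simeq U^{\vell,\vb}(\y)[m]$. Its type $I$ has at least two elements, as $M\notin\KK$. If $|I|<n$, we remove the suspension by applying \eqref{flip} to a variable $X_i$ with $i\notin I$. If $|I|=n$, Proposition \ref{cones}(a) shows that $m+n$ is odd, and we may take $m=d+1$ because $[2]\simeq(\c)$. So $E$ is a twist of a bundle in the table. Conversely, the bundles in the last two rows have the stated ranks and are stably exceptional by Proposition \ref{cones}(a).
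\end{proof}

The stable category has a tilting object with endomorphism algebra $\bigotimes_ik\vec{\mathbb{A}}_{p_i-1}$ \cite{FU,HIMO}. Thus every basic tilting object has $\prod(p_i-1)$ indecomposable summands, and Theorem \ref{A}(a) has the following consequence.

\begin{corollary}
A basic tilting object in $\underline{\ACM}\,\X$ has rank at least $2^d\prod(p_i-1)$, with equality if and only if it consists of $d$-extension bundles. In particular, the tilting objects of \cite[Theorem 1.2]{CRW} and \cite[Theorem 1.2]{W} have the least possible rank.
\end{corollary}

\subsection{Optimality}
If some weight equals $2$, Proposition \ref{few}(a), applied to that variable, shows that
\begin{equation}\label{two}
\mu(M)=2\rk M\quad\text{for every reduced module }M.
\end{equation}

\begin{remark}\label{sharp}
(a) On the weighted projective lines of types $(3,3,3)$ and $(2,4,4)$, the simple objects of the homogeneous tubes of slope zero form infinite families of rank three and four, respectively \cite{LM}. Only finitely many twists preserve the slope, so each family meets infinitely many $\L$-orbits. The first family shows that Theorem \ref{A}(b) fails for $d=1$.

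(b) Apply $\Psi_1$ repeatedly to the second family. This functor is fully faithful by \eqref{kunneth}. By (F2) it doubles $\mu$, and the nonzero slices of $\Psi_1(N)$ are twists of $N$ and $N[1]$. In view of \eqref{two}, the weight type $(2,4,4,p_4,\dots,p_n)$ has infinitely many $\L$-orbits of indecomposable ACM bundles of rank $2^{d+1}$.

(c) For $d=2$, every rank $r\ge6$ occurs. Rank seven is in the table. For the other ranks take weights $(p,p,p,2)$ with $p>m\ge2$, and let $V=k[X_1,X_2,X_3]/\mathfrak a$, where $\mathfrak a$ is
$$(X_1,X_2)^m+(X_3)\qquad\text{or}\qquad(X_1,X_2)^m+X_3(X_1,X_2,X_3).$$
The functor $\rho$ is fully faithful on modules concentrated in the degrees $[0,\vdelta]$ \cite[Chapter 4]{HIMO}, so $\rho(V)$ is indecomposable. If $\mathfrak a$ has $q$ minimal generators and $V$ has socle dimension $t$, the total Betti number of $V$ is $2(q+t)$ over $k[X_1,X_2,X_3]$ and $4(q+t)$ over $S$. So $\mu(\rho(V))=2(q+t)$ by (F4), and $\rk\rho(V)=q+t$ by \eqref{two}. This equals $2m+2$ for the first ideal and $2m+5$ for the second.
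\end{remark}

\section{The action of $\L$ on ACM bundles of small rank}\label{sec:action}

In this section we first count the orbits for $n=d+2$, and then construct infinitely many orbits of rank $2^d$ for $n>d+2$.

\subsection{The number of orbits}\label{sec:orbits}
For a reduced module $M$, let $\Sigma(M)\subset\L/\Z\c=\prod\Z/p_i$ be the set of degrees of the homogeneous basis vectors, of both parities, of its minimal factorization. Suspension fixes $\Sigma(M)$, and a twist translates it. We have $\Sigma(U^{\vell})=\prod_i\{0,\ell_i\}$. By \eqref{gbar},
$$\Sigma(U^{\vell,\vb})=\Sigma_I\times\prod_{i\notin I}\{0,\ell_i\},$$
where $\Sigma_I$ is the symmetric difference of $\prod_{i\in I}\{0,\ell_i\}$ and $\prod_{i\in I}\{b_i,\ell_i\}$.

\begin{proof}[Proof of Theorem \ref{B}]
Let $M$ have type $I$, with $|I|\ne1$. The $i$-th projection of $\Sigma(M)$ has three elements for $i\in I$ and two for $i\notin I$. So the sets $\VV_I$ are disjoint.

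\emph{Step $1$}: We count the classes up to twist and suspension. For $i\notin I$, the translation class of $\Sigma(M)$ determines the set $\{\ell_i,p_i-\ell_i\}$. Conversely, replacing $\ell_i$ by $p_i-\ell_i$ does not change the class of $M$, by \eqref{flip}. This leaves $\lfloor p_i/2\rfloor$ choices.

Suppose $|I|\ge3$ and $i\in I$. The fibres of $\Sigma_I$ over $0,b_i,\ell_i\in\Z/p_i$ have $2^{|I|-1}$, $2^{|I|-1}$ and $2^{|I|}-2$ elements. The last number is larger than the others. So the point $\ell_i$ is distinguished, and the cyclic order of $\Z/p_i$ distinguishes the other two. Hence the translation class determines $(b_i,\ell_i)$, for which there are $\binom{p_i-1}2$ choices.

Suppose $|I|=2$, say $I=\{1,2\}$. Put
$$(u_1,u_2,u_3)=(b_1,\ell_1-b_1,p_1-\ell_1),\qquad(v_1,v_2,v_3)=(\ell_2-b_2,b_2,p_2-\ell_2).$$
The complement of $\Sigma_I$ in the product of its projections consists of $(0,b_2)$, $(b_1,0)$ and $(\ell_1,\ell_2)$. These points are cyclically ordered by the first coordinate, with successive differences $(u_1,-v_2)$, $(u_2,-v_3)$, $(u_3,-v_1)$. So the translation class determines $(u,v)$ up to simultaneous cyclic rotation.

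Conversely, in $k[X_1,X_2]/(X_1^{p_1}+X_2^{p_2})$, multiplication by $X_1^{-u_1}X_2^{v_3}$ maps the ideal $(X_2^{v_1+v_2},X_1^{u_1}X_2^{v_2},X_1^{u_1+u_2})$ isomorphically onto $(X_2^{v_2+v_3},X_1^{u_2}X_2^{v_3},X_1^{u_2+u_3})$. The two quotients are therefore stably isomorphic up to twist. Applying the functors $\Psi_{\ell_i}$ for $i>2$, we see that rotation does not change the class of $M$. At most one pair $(u,v)$ is fixed by rotation, so there are $\beta_I$ rotation classes.

In all cases there are $\beta_I\prod_{i\notin I}\lfloor p_i/2\rfloor$ classes.

\emph{Step $2$}: Since $[2]\simeq(\c)$, the class of $M$ is a single $\L$-orbit if $M[1]\simeq M(\y)$ for some $\y$, and is a union of two orbits otherwise. If $2\ell_i=p_i$ for some $i\notin I$, such a $\y$ exists by \eqref{flip}.

Assume that there is no such $i$ and that $M[1]\simeq M(\y)$. Translation by $\y$ preserves each projection of $\Sigma(M)$. It is thus trivial in the coordinates $i\notin I$ and has order dividing three in the others. So $3\y\in\Z\c$, and $M[3]\simeq M[2m]$ for some $m$. This is impossible for an exceptional object. Hence exactly $\beta_I\prod_{i\notin I}\lfloor(p_i-1)/2\rfloor$ classes consist of two orbits, and the formula follows.
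\end{proof}

\begin{remark}
The action of $\L$ on the $d$-extension bundles is transitive if and only if all weights are at most $3$ and some weight is $2$. For $d=2$ this adds $(2,3,3,3)$ to the list in \cite[Corollary 7.5]{CRW}.
\end{remark}

\subsection{More than $d+2$ weights}\label{sec:more}
The following construction takes exterior powers of parabolic bundles of rank two on $\P^1$. It rests on the classical identification of $\P^d$ with the $d$-th symmetric power of $\P^1$ (Hermite reciprocity).

\begin{proposition}\label{family}
A GL ring $R$ with $d\ge1$ and $n=d+3$ has infinitely many pairwise nonisomorphic CM modules of rank $2^d$ with the same Hilbert function.
\end{proposition}

\begin{proof}
For a vector space $W$, let $\Gamma W\subset W^{\otimes d}$ be the space of symmetric tensors, and let $\Lambda W\simeq\bigwedge^dW$ be the image of the antisymmetrization map on $W^{\otimes d}$.

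\emph{Step $1$}: We choose coordinates. Let $A=k[u^2,v^2]$, with $u^2$ and $v^2$ of degree one, and let $\P^1=\operatorname{Proj}A$. By the fundamental theorem on symmetric polynomials, $\bigoplus_m\Gamma A_m$ is the polynomial ring on the $(d+1)$-dimensional space $\Gamma A_1$. The tensors $l^{\otimes d}$ with $l\in A_1$ trace a rational normal curve. Any $d+3$ points of $\P^d$ in general position lie on a rational normal curve \cite[Theorem 1.18]{H}. We may thus assume that $C=\bigoplus_m\Gamma A_m$ and $h_i=l_i^{\otimes d}$, where the $l_i\in A_1$ have distinct zeros $z_i\in\P^1$.

\emph{Step $2$}: We construct the modules. Choose lines $D_1,\dots,D_n\subset k^2$. For $I\subset\{1,\dots,n\}$, let $\mathcal F_I\subset\OO_{\P^1}^2$ be the sheaf of sections whose value at $z_i$ lies in $D_i$ for all $i\in I$. The condition
\begin{equation}\label{balanced}
\mathcal F_I\simeq\OO_{\P^1}(-\lfloor|I|/2\rfloor)\oplus\OO_{\P^1}(-\lceil|I|/2\rceil)
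\end{equation}
is open in $(D_i)$. It holds when the $D_i$ with $i\in I$ are distributed as evenly as possible between the two coordinate axes. So it holds for all $I$ on a dense open set of choices, and we choose $(D_i)$ in this set.

Write $\x\in\L$ uniquely as $m\c-\sum a_i\x_i$ with $0\le a_i<p_i$, and put
$$N_{\x}:=H^0(\mathcal F_I(m)),\qquad I=\{i\mid a_i>0\}.$$
Define $\xi_i:N_{\x}\to N_{\x+\x_i}$ to be the inclusion if $a_i>0$, and multiplication by $l_i$ if $a_i=0$. These maps are $A$-linear, they commute, and $\xi_i^{p_i}=l_i$. Hence $M:=\bigoplus_{\x}\Lambda N_{\x}$ is a graded $R$-module, where $C$ acts by factorwise multiplication and $X_i$ acts by $\xi_i^{\otimes d}$. By \eqref{balanced}, its Hilbert function does not depend on $(D_i)$.

\emph{Step $3$}: We show that $M$ is CM of rank $2^d$. By \eqref{balanced}, the graded $A$-module $\bigoplus_mN_{\x+m\c}$ is isomorphic to $\bigoplus_mk[u,v]_{2m+e}$ for some $e\in\Z$. Let $B=\bigoplus_j\Gamma(k[u,v]_j)$, a polynomial ring in $d+1$ variables containing $C$. Write $u_i,v_i$ for the variables of the $i$-th tensor factor. The bialternant formula for Schur polynomials gives
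$$\Lambda(k[u,v]_j)=B_{j-d+1}\cdot\prod_{i<i'}(u_iv_{i'}-u_{i'}v_i).$$
So $\bigoplus_mM_{\x+m\c}$ is isomorphic, as a $C$-module, to the even or the odd part of $B$.

The generators of $B$ are the coefficients of the binary form $\prod_i(\alpha u_i+\beta v_i)$. Those of $C$ are the coefficients of $\prod_i(\alpha u_i^2+\beta v_i^2)$, which are $d+1$ quadrics in $B$. Every binary form is a product of linear forms, and the second product vanishes only if the first does. So the quadrics vanish simultaneously only at the origin and form a regular sequence. Therefore $B$ is free over $C$, with a basis whose degrees are counted by $(1+z)^{d+1}$. Its even and odd parts are both free of rank $2^d$.

\emph{Step $4$}: We distinguish the modules. Let $J=\{5,\dots,n\}$, so that $|J|=d-1$, and let $\y=\sum_{j\in J}\x_j$. By \eqref{balanced}, $N_{\y}=H^0(\mathcal F_J(d-1))$ has dimension $d+1$, and each $H_i:=\xi_iN_{\y-\x_i}$ is a hyperplane in it. Under $M_{\y}\simeq N_{\y}^*$, the line $X_iM_{\y-\x_i}=\Lambda H_i$ is the annihilator of $H_i$. So $M$ determines $(N_{\y};H_1,\dots,H_n)$ up to linear isomorphism.

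For $j\in J$, the hyperplane $H_j$ consists of the sections vanishing at $z_j$. Hence $\bigcap_{j\in J}H_j=l\cdot k^2$ with $l=\prod_{j\in J}l_j$. For $i\le4$, the hyperplane $H_i$ meets this plane in $l\cdot D_i$. Thus $M$ determines the cross-ratio of $D_1,\dots,D_4$, which takes infinitely many values on our open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{bound}, a nonfree CM module has rank at least $2^d$, and it is indecomposable if equality holds.

For $J\subset\{1,\dots,n\}$, let $R_J\subset R$ be the GL ring generated by $C$ and the $X_j$ with $j\in J$. It is graded by the subgroup $\L_J$ generated by $\c$ and these $\x_j$. The functor $R\otimes_{R_J}-$ preserves CM modules and ranks. Taking the components with degrees in $\L_J$ recovers the original module, and sends free $R$-modules to free $R_J$-modules. So the functor preserves nonfree modules and takes nonisomorphic modules to nonisomorphic ones. With $|J|=d+2$, Lemma \ref{koszul} shows that the rank $2^d$ is attained.

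If $n=d+2$, there are finitely many orbits by Theorem \ref{A}(a). If $n\ge d+3$, take $|J|=d+3$. Proposition \ref{family} yields infinitely many nonisomorphic CM $R$-modules of rank $2^d$ with a common Hilbert function. At most one of them is free, and the others are indecomposable. A twist that preserves their Hilbert function lies in the torsion subgroup of $\L$, which is finite. So they fall into infinitely many orbits.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
\bibitem{CEM} H. Charalambous, E. G. Evans and M. Miller, \emph{Betti numbers for modules of finite length}, Proc. Amer. Math. Soc. 109 (1990).
\bibitem{CRW} J. Chen, S. Ruan and W. Weng, \emph{Brieskorn-Pham singularities via ACM bundles on Geigle-Lenzing projective spaces}, arXiv:2501.15375.
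\bibitem{C} X.-W. Chen, \emph{A recollement of vector bundles}, Bull. Lond. Math. Soc. 44 (2012).
\bibitem{DR} Q. Dong and S. Ruan, \emph{On two open questions for extension bundles}, arXiv:2401.02179.
\bibitem{E} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
\bibitem{FU} M. Futaki and K. Ueda, \emph{Homological mirror symmetry for Brieskorn-Pham singularities}, Selecta Math. 17 (2011).
\bibitem{H} J. Harris, \emph{Algebraic geometry. A first course}, Grad. Texts in Math. 133, Springer, 1992.
\bibitem{HIMO} M. Herschend, O. Iyama, H. Minamoto and S. Oppermann, \emph{Representation theory of Geigle-Lenzing complete intersections}, Mem. Amer. Math. Soc. 285 (2023).
\bibitem{KLM} D. Kussin, H. Lenzing and H. Meltzer, \emph{Triangle singularities, ADE-chains, and weighted projective lines}, Adv. Math. 237 (2013).
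\bibitem{LM} H. Lenzing and H. Meltzer, \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}, CMS Conf. Proc. 14 (1993).
\bibitem{LO} B. Lerner and S. Oppermann, \emph{A recollement approach to Geigle-Lenzing weighted projective varieties}, arXiv:1505.01931.
\bibitem{P} V. N. Potapov, \emph{Multidimensional Latin bitrades}, arXiv:1104.1295.
\bibitem{Sh} J. Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra 12 (1969).
\bibitem{T} T. Tribone, \emph{Matrix factorizations with more than two factors}, arXiv:2102.06819.
\bibitem{W} W. Weng, \emph{A recollement approach to Brieskorn-Pham singularities}, arXiv:2512.09692.
\end{thebibliography}

\end{document}
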